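\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}\def\Pol{{\mathbb P}}
\def\TT{{\mathcal T}}\def\YY{{\mathcal Y}}\def\FF{{\mathcal F}}\def\JJ{{\mathcal J}}
\def\NN{{\mathcal N}}\def\OO{{\mathcal O}}\def\slp{{\mathcal V}}\def\jn{{\mathcal L}}
\def\bA{{\mathbf A}}\def\bP{{\mathbf P}}\def\bB{{\mathbf B}}\def\bI{{\mathbf I}}
\def\eps{\varepsilon}\def\supp{\operatorname{supp}}
\def\dual#1#2{\langle#1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Optimal preconditioning on anisotropic adaptive boundary meshes]
{Optimal preconditioning for weakly-singular integral equations and FEM-BEM
coupling on anisotropic adaptive boundary meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a multilevel additive Schwarz preconditioner for the 3D
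simple-layer operator on closed surfaces and screens. The quadrilateral meshes
may be refined locally and anisotropically, as long as neighbouring elements
remain balanced. We prove that the condition number is bounded independently of
the number of levels, the local mesh-size, the aspect ratios, and the polynomial
degree $p$. One application costs $\OO(p+1)$ operations per unknown. The proof
rests on an exact splitting of the boundary element space into one-dimensional
subspaces, although the mesh has no tensor-product structure. The result carries
over to the BEM block of the symmetric and non-symmetric FEM-BEM couplings.
\end{abstract}
\maketitle

\section{Introduction}

Preconditioning of first-kind boundary integral equations on adaptive meshes is
well understood if the elements are shape regular. For the simple-layer operator
$\slp$ in 2D, an optimal local multilevel preconditioner is given
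in~\cite{FFPS}. That work also shows that optimal preconditioners for $\slp$ and
for the FEM block combine to one for the FEM-BEM coupling. In 3D, optimality for
$\slp$ was proved in~\cite{FHPS} for newest vertex bisection, and
in~\cite{SvV1,SvV2} by operator preconditioning. For operators of positive
order, see~\cite{FMPR,FHMP}.

In 3D, however, shape regularity excludes the meshes that one needs. The density
is singular along the edges of a polyhedron or a screen, and the full convergence
rate requires long and thin elements there. This applies to graded
meshes~\cite{vPS}, to the exponentially convergent $hp$-version~\cite{HMS}, and
to adaptive computations~\cite{FP}. Much less is known about preconditioners for
such meshes. Diagonal scaling is analyzed in~\cite{GM}, with bounds that grow
algebraically with the number of elements. Schwarz methods for the $h$-, $p$-,
and $hp$-version are surveyed in~\cite{ST}. Tensor-product splittings~\cite{GO}
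are robust with respect to anisotropy, but are designed for full or sparse
tensor-product grids. To our knowledge, no optimal preconditioner for $\slp$ on
adaptively refined anisotropic meshes has been available, even for piecewise
constants on a square.

The present work provides one. Let $\bA_\slp$ be the Galerkin matrix for
piecewise polynomials of degree $p$ on a mesh $\TT$ obtained by bisecting
quadrilaterals in either direction. We construct a matrix $\bP_\slp$ with
\begin{equation}\label{eq:spec}
 d_\slp\dual{\bP_\slp\Phi}{\Phi}_2\le\dual{\bA_\slp\Phi}{\Phi}_2
 \le D_\slp\dual{\bP_\slp\Phi}{\Phi}_2
 \quad\text{for all coefficient vectors }\Phi.
\end{equation}
The constants depend only on the geometry and on a bound for the side ratios of
\emph{neighbouring} elements. The direction of anisotropy may change within a
patch, hanging nodes are allowed, and no refinement history is used.

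The preconditioner is a local version of semi-coarsening with line relaxation.
Its analysis has three parts. First, we expand a discrete function in tensor
products of univariate multilevel functions. In general, these products do not
belong to the discrete space. The key observation (Lemma~\ref{lem:key}) is that
a product which occurs in the expansion is obstructed by an element that is too
wide or by one that is too tall, but never by both. The terms can therefore be
regrouped into rows and columns that lie \emph{exactly} in the discrete space.
Second, we pass from a square to a surface, which needs an argument since
restriction to a patch is unbounded in $H^{-1/2}$. Third, the resulting
one-dimensional problems are dense and are posed on arbitrary unions of
intervals. We solve them exactly at linear cost.

Several ingredients are adapted from earlier work. For $p=0$, the univariate
functions are Haar-type functions as in~\cite{FFPS}; see also~\cite{Osw98}. For
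$p\ge1$, they are modelled on the multiwavelets of~\cite{Alp}. Stable
decompositions with respect to patches are studied in~\cite{DS}, without the
constraint of preserving a given adaptive space. The line solver combines the
recursive inversion of hierarchically semiseparable matrices~\cite{CGP,MR} with
a randomly shifted dyadic grid, a device known from~\cite{Aro}.

{\bf Notation.} We write $A\lesssim B$ if $A\le CB$, where $C$ depends at most on
the patches from Section~\ref{sec:setting} and on $\kappa$ from~\eqref{B1}, and
$A\simeq B$ if also $B\lesssim A$. The $L^2$-norm and scalar product are
$\|\cdot\|$ and $\dual\cdot\cdot$, and $|\cdot|_{H^{1/2}}$ is the Slobodeckij
seminorm. By $\Pol_n$ we denote the univariate polynomials of degree at most
$n$. Dyadic intervals are open, and unions are understood up to null sets.
Throughout,
\[
 q:=p+1,\qquad \mu:=q^2,\qquad r:=\lfloor q/2\rfloor .
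\]

{\bf Outline.} Section~\ref{sec:main} defines the meshes and the preconditioner
and states the main result (Theorem~\ref{thm:main}). Section~\ref{sec:spec}
proves the stable splitting behind~\eqref{eq:spec}. Section~\ref{sec:proof}
analyzes the cost and completes the proof. Section~\ref{sec:ext} treats the
FEM-BEM coupling and records the limits of the result.

\section{Weakly-singular integral equation and main result}\label{sec:main}

\subsection{Model problem and analytical setting}\label{sec:setting}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and $\square:=[0,1]^2$. Let
$\partial\Omega$ be the union of finitely many patches $F=\gamma_F(\square)$ with
bi-Lipschitz maps $\gamma_F$. Two patches are disjoint or meet in one vertex or
in one edge. If $E=F\cap F'$ is an edge, we suppose that $\gamma_F$ and
$\gamma_{F'}$, composed with affine maps of the two halves of $\square$ onto
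$\square$, form a bi-Lipschitz map of $\square$ onto $D_E:=F\cup F'$, in which
$E$ corresponds to $\{x=1/2\}$. Every Lipschitz polyhedron has such patches:
triangulate its boundary and cut each triangle into three quadrilaterals.

Let $\Gamma\subseteq\partial\Omega$ be any union of patches. Its \emph{charts}
are the patches $F\subseteq\Gamma$ and the sets $D_E\subseteq\Gamma$. We consider
\[
 \slp\phi(X):=\frac1{4\pi}\int_\Gamma\frac{\phi(X')}{|X-X'|}\,dX'=f(X)
 \quad\text{for }X\in\Gamma .
\]
Densities are extended by zero to $\partial\Omega$. It holds that
$\dual{\slp\phi}{\phi}\simeq\|\phi\|_{H^{-1/2}(\partial\Omega)}^2$; see~\cite{McL}.
In a chart with parametrization $\gamma$, we identify a test function $v$ with
$v\circ\gamma$ and a density $\phi$ with its pull-back
$(\phi\circ\gamma)\,|\partial_x\gamma\times\partial_y\gamma|$. This preserves
$\dual\phi v$.

\subsection{Anisotropic mesh-refinement and discrete spaces}
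A mesh $\TT$ is a finite partition of each patch of $\Gamma$ into elements
$\gamma_F(I\times J)$, where $I$ and $J$ are dyadic intervals of length at most
$1/2$. No relation between $|I|$ and $|J|$ is assumed. In every chart, $\TT$ is
again such a partition of $\square$. Fix $\kappa\ge2$. We call $\TT$
\emph{balanced} if, in every chart, any two elements $I\times J$ and
$I'\times J'$ whose closures meet satisfy
\begin{gather}
 |I|\le\kappa|I'|\quad\text{and}\quad|J|\le\kappa|J'|,\label{B1}\\
 |I|\le2|I'|\ \text{ if }J\cap J'\ne\emptyset,\qquad
 |J|\le2|J'|\ \text{ if }I\cap I'\ne\emptyset.\label{B2}
\end{gather}
For $\kappa=2$, this is the usual 2:1 rule, applied to each direction separately.

An adaptive algorithm may bisect arbitrary elements in arbitrary directions and
then restore balance by bisecting the larger element of each offending pair. This
terminates, since it never decreases the smallest side length. Further examples
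are the tensor products of a symmetric dyadic partition with neighbour ratio at
most $2$, used on all patches. They include the geometric meshes with grading
factor $1/2$ and dyadic versions of the algebraically graded meshes.

For $p\ge0$, let $\YY$ be the space of densities whose pull-backs belong to
$\Pol_p\otimes\Pol_p$ on each element. For affinely parametrized patches, these
are the usual piecewise polynomials. Let $\bA_\slp$ be the Galerkin matrix of
$\slp$ in the elementwise Legendre basis of $\YY$. Note that
$\dim\YY=q^2\,\#\TT$.

\subsection{Univariate multilevel functions}\label{sec:frame}
Let $L_n$ be the Legendre polynomials on $(0,1)$ with $L_n(0)=1$.
By~\cite[Theorems~3.1 and~4.2]{IPX}, there is a smooth function
$0\le\eta\le1$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$ such that,
for all $n\ge1$ and $0\le t\le1$,
\begin{equation}\label{eq:kernel}
 K_n:=\sum_{j\ge0}\eta(j/n)(2j+1)L_j
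 \quad\text{satisfies}\quad |K_n(t)|\lesssim n^2(1+n^2t)^{-3}.
\end{equation}
Put $K_0:=1$. Then $\dual{K_n}{P}=P(0)$ for $P\in\Pol_n$, and
$K:=K_r\in\Pol_p$. For $v=\sum_nv_nL_n$, define
\[
 \sigma v:=\sum_{n=0}^pv_n\,(L_n-\theta_nL_{2q-n}),
 \qquad\theta_n:=1-\eta(n/r),
\]
where $\theta_0:=0$ if $p=0$. The polynomial $\sigma v\in\Pol_{2q}$ depends only on
the moments of $v$ up to degree $p$, and
\begin{equation}\label{eq:sigma}
 v-\sigma v\perp\Pol_p,\quad \sigma v=v\text{ if }v\in\Pol_r,\quad
 \sigma v(0)=\dual Kv,\quad\sigma v(1)=\dual{K(1-\cdot)}v .
\end{equation}
For $k\ge1$, let $\sigma_k$ apply $\sigma$ on each dyadic subinterval of $(0,1)$
of length $2^{-k}$, and put $\sigma_0:=0$. Functions on $(0,1)$ are extended by
zero. We write $[w](z):=w(z+)-w(z-)$, and $w'$ is the piecewise derivative.

The system $\FF$ consists of two kinds of functions $a$. Each has a level $k$ and
a weight $\lambda_a\ge1$.

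\emph{Node functions.} For $k\ge1$ and $z\in2^{-k}\Z\cap(0,1)$, let
$\lambda_a:=\mu2^k$ and
\begin{equation}\label{eq:node}
 a(x):=\lambda_a^{-1/2}\,2^k\operatorname{sign}(x-z)\,K(2^k|x-z|)
 \quad\text{for }x\in(0,1)\text{ with }|x-z|<2^{-k},
\end{equation}
and $a:=0$ elsewhere. Thus $\dual va=\lambda_a^{-1/2}[\sigma_kv](z)$. The
\emph{pieces} of $a$ are the dyadic subintervals of $(0,1)$ of length $2^{-k}$
with endpoint $z$.

\emph{Interval functions.} For a dyadic interval $I\subseteq(0,1)$ of length
$2^{-k}$, let $\Delta_I:=1_I(\sigma_{k+1}-\sigma_k)$. Its range has dimension at
most $2q$. On this range, define
\[
 \|w\|_{1,I}^2:=4^k\|w\|^2+\|w'\|^2+\mu2^k\sum_z[w](z)^2 .
\]
For the \emph{root} $I=(0,1)$, the jumps at $0$ and $1$ are omitted. Choose a
basis $(w_a)$ of the range which is orthonormal in $L^2$ and orthogonal for
$\|\cdot\|_{1,I}$. Put $a:=\Delta_I^*w_a$ and $\lambda_a:=\|w_a\|_{1,I}$, so that
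$\Delta_Iv=\sum_a\dual va\,w_a$. The pieces of $a$ are the two halves of $I$.

In both cases, let $h_a$ be the length of the pieces and $\omega_a$ their union.
Then $a$ vanishes outside $\omega_a$ and belongs to $\Pol_p$ on each piece. By
scaling, all interval functions come from two eigenvalue problems of size at most
$2q$.

\subsection{Multilevel line preconditioner and main result}
Fix a chart. For $a\in\FF$, let $G_a$ be the space of all $g\in L^2(0,1)$ such
that, for every element $I\times J$ with $I\cap\omega_a\ne\emptyset$,
\begin{equation}\label{eq:G}
 g|_J\in\Pol_p,\qquad\text{and}\qquad g|_J=0\ \text{ if }|I|>h_a .
\end{equation}
Then $a\otimes G_a\subseteq\YY$. Among the intervals $J$ of these elements, take
the maximal ones, and discard $J$ if an element wider than $h_a$ meets
$\omega_a\times J$. This leaves a family $\JJ_a$ of disjoint dyadic intervals with
$G_a=\bigoplus_{J\in\JJ_a}\Pol_p(J)$. Exchanging the coordinates gives spaces
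$G^b$ with $G^b\otimes b\subseteq\YY$ for $b\in\FF$.

The nontrivial spaces $G_a$ and $G^b$ of all charts are called \emph{lines}. For a
line $\ell$, we write $G_\ell$ for the space, $\lambda_\ell$ for the weight of $a$
resp.\ $b$, and $\iota_\ell:G_\ell\to\YY$ for the map $g\mapsto a\otimes g$
resp.\ $g\mapsto g\otimes b$.

Fix a shift $\tau\in(-1,0)$. For $z\in\tau+2^{-j}\Z$, let
$\varphi_{j,z}(t):=(1-2^j|t-z|)_+$. For $\lambda\ge1$, define
\[
 \beta_\lambda(g):=\sum_{j\ge\lfloor\log_2\lambda\rfloor}\
 \sum_{z\in\tau+2^{-j}\Z}\dual g{\varphi_{j,z}}^2 .
\]
Let $\bB_\ell$ be the matrix of the quadratic form $\beta_{\lambda_\ell}$ on
$G_\ell$, and let $\bI_\ell$ be the matrix of $\iota_\ell$, both in the Legendre
bases. The preconditioner is defined by
\begin{equation}\label{eq:P}
 \bP_\slp^{-1}:=\sum_\ell\bI_\ell\,\bB_\ell^{-1}\,\bI_\ell^T .
\end{equation}

\begin{theorem}\label{thm:main}
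Let $\TT$ be a balanced mesh and $p\ge0$.

{\rm(i)} For every shift $\tau$, the matrix~\eqref{eq:P} is symmetric and positive
definite, and~\eqref{eq:spec} holds. The constants $d_\slp,D_\slp>0$ depend only
on $\Gamma$, the parametrized patches of $\partial\Omega$, and $\kappa$.

{\rm(ii)} For all $\tau$ in a subset of $(-1,0)$ of measure at least $1/2$, the
matrix $\bP_\slp^{-1}$ can be stored in, and applied to a vector with,
$C\,(p+1)\dim\YY$ numbers resp.\ arithmetic operations. The constant $C$ is
absolute.
\end{theorem}

The shift thus affects only the cost. The set in (ii) depends on $\TT$ and $p$,
and the bound in (ii) also holds in expectation for a random shift.

\section{Spectral estimates for $\bA_\slp$}\label{sec:spec}

For $\lambda\ge1$, let
$\|v\|_{(\lambda)}^2:=|v|_{H^{1/2}(\R)}^2+\lambda\|v\|^2$. For $g\in L^2(0,1)$ and
$\phi\in L^2(\square)$, define
\[
 \|g\|_\lambda:=\sup_v\frac{\dual gv}{\|v\|_{(\lambda)}},\qquad
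 \|\phi\|_*:=\sup_v\frac{\dual\phi v}{\|v\|_{H^{1/2}(\R^2)}}.
\]
If $v$ is required to vanish outside $[0,1]$ resp.\ $\square$, we obtain weaker
norms $\|g\|_{\lambda,\circ}$ and $\|\phi\|_\circ$. These test functions form the
interpolation space $[L^2,H_0^1]_{1/2}$. By restriction resp.\ zero extension of
test functions, every chart $D$ and every $\phi\in L^2(\partial\Omega)$ satisfy
\begin{equation}\label{eq:chart}
 \|1_D\phi\|_{H^{-1/2}(\partial\Omega)}\lesssim\|\phi|_D\|_*
 \quad\text{and}\quad
 \|\phi|_D\|_\circ\lesssim\|\phi\|_{H^{-1/2}(\partial\Omega)} .
\end{equation}
This section proves the following stable splitting.

\begin{proposition}\label{prop:split}
Every $\phi\in\YY$ is a sum $\sum_\ell\iota_\ell g_\ell$ with $g_\ell\in G_\ell$, and
\[
 \|\phi\|_{H^{-1/2}(\partial\Omega)}^2\simeq
 \min\Big\{\sum_\ell\|g_\ell\|_{\lambda_\ell}^2:
 \phi=\sum_\ell\iota_\ell g_\ell\Big\}.
\]
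\end{proposition}

\subsection{Stability of the univariate functions}
We use the classical inverse estimates
\begin{equation}\label{eq:inv}
 \|P\|_{L^\infty(H)}\lesssim(\mu/|H|)^{1/2}\|P\|_{L^2(H)},\qquad
 \|P'\|_{L^2(H)}\lesssim(\mu/|H|)\|P\|_{L^2(H)}
\end{equation}
for $P\in\Pol_{2q}$ and intervals $H$. Let $\eps$ be the largest power of $2$ with
$\eps\le1/\kappa$.

\begin{lemma}\label{lem:sigma}
For $v\in H^1(0,1)$ and $z\in\{0,1\}$, it holds that
\[
 \|\sigma v\|\lesssim\|v\|,\qquad\|(\sigma v)'\|\lesssim\|v'\|,\qquad
 |(\sigma v-v)(z)|\lesssim\mu^{-1/2}\|v'\| .
\]
\end{lemma}

\begin{proof}
The first estimate follows from $\|L_{2q-n}\|\le\|L_n\|$ for $n\le p$. The third
follows from $(\sigma v-v)(0)=\int_0^1v'(t)\,(\int_t^1K)\,dt$
and~\eqref{eq:kernel}. For the second, we may assume that $p\ge1$ and that $v$ is
a polynomial. With $\nu_j:=v_{j+1}+v_{j+3}+\cdots$, we have
\[
 v'=-2\sum_j(2j+1)\nu_jL_j,\qquad\|v'\|^2=4\sum_j(2j+1)\nu_j^2 .
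\]
Let $\hat\nu_j$ be the corresponding numbers for $\sigma v$. They vanish for
$j\ge2q$. Let $\sum^*$ run over $n$ with $n-j$ odd. Since $\theta_n=1$ for $n>p$,
\[
 \hat\nu_j=\nu_j-\sum\nolimits_n^*\theta_nv_n\quad(j\le p),\qquad
 \hat\nu_j=-\sum\nolimits_{n<2q-j}^*\theta_nv_n\quad(p<j<2q).
\]
We insert $v_n=\nu_{n-1}-\nu_{n+1}$ and sum by parts. The differences
$\theta_{i+1}-\theta_{i-1}$ are $\OO(1/q)$ and vanish unless $r\le i\le2r$.
Moreover, $\sum_{i=r}^{2r}|\nu_i|\lesssim\|v'\|$. Up to $\OO(\|v'\|/q)$, the number
$\hat\nu_j$ therefore equals $\nu_j$ in the first case, and $\theta_{m-1}\nu_m$
with $m=2q-j$ in the second. The latter term vanishes unless $m>r$, and then
$2j+1\lesssim2m+1$. Summation over $j<2q$ concludes the proof.
\end{proof}

Put $r':=\max\{r-1,0\}$, so that $r'+1\ge q/3$. Let $k\ge0$ and $z\in2^{-k}\Z$. An
\emph{atom} at $(k,z)$ of size $c$ is a function $u$ with $\|u\|\le c$ which is
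piecewise in $\Pol_{2q}$ on the grid $\eps2^{-k-1}\Z$ and has one of the
following types:
\begin{itemize}
\item[(i)] $\supp u\subseteq[z,z+2^{-k}]$ and $u\perp\Pol_{r'}$;
\item[(ii)] $\supp u\subseteq[z-2^{-k},z+2^{-k}]$,
 $\|u\|_{L^1}\le(\mu2^k)^{-1/2}c$, and $u\perp\Pol_{r'}$;
\item[(iii)] as in (ii), with $z\in\{0,1/2,1\}$ in place of the orthogonality.
\end{itemize}

\begin{lemma}\label{lem:atoms}
A finite family of atoms $u_i$ of sizes $c_i$, with $\OO(1)$ atoms at each
$(k,z)$, satisfies $\|\sum_iu_i\|^2\lesssim\sum_ic_i^2$. By duality, it also
satisfies $\sum_ic_i^{-2}\dual v{u_i}^2\lesssim\|v\|^2$ for $v\in L^2(\R)$.
\end{lemma}

\begin{proof}
Let $u$ and $\hat u$ be atoms of size $1$ and of levels $k$ and $k+j$. First, let
$j\ge j_0$ with $j_0$ large and depending only on $\eps$.

Let $H$ be a grid interval of $u$. By~\eqref{eq:inv} and Bernstein's growth
estimate for polynomials, $u|_H$ is bounded by $C^q2^{k/2}$ on the complex
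$|H|$-neighbourhood of $H$. On a subinterval of $H$ of length at most
$2^{1-k-j}$, it thus differs from a Taylor polynomial of degree $r'$ by at most
\[
 C^q(C2^{-j})^{r'+1}2^{k/2}\le(C^42^{-j})^{r'+1}2^{k/2}\lesssim2^{-j}2^{k/2}.
\]
Hence $|\dual u{\hat u}|\lesssim2^{-3j/2}$ if $\hat u$ has type (i) or (ii) and is
supported in one grid interval of $u$. There are $\OO(2^j)$ such atoms that meet
$u$. Only $\OO(1)$ other atoms of level $k+j$ meet $u$, and none of them has type
(i). For these,~\eqref{eq:inv} gives
$|\dual u{\hat u}|\le\|u\|_{L^\infty}\|\hat u\|_{L^1}\lesssim2^{-j/2}$.

Consequently, $\sum_{\hat u}\dual u{\hat u}^2\lesssim2^{-j}$, which is trivial for
$0\le j<j_0$. Each $\hat u$ meets $\OO(1)$ atoms of level $k$. The block of the
Gram matrix between the two levels therefore has norm $\OO(2^{-j/2})$. Summation
over $j$ concludes the proof.
\end{proof}

We also need a variant $\FF^\circ$ of $\FF$. It includes the node
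functions~\eqref{eq:node} for $z\in\{0,1\}$, and its root functions are defined
with the jumps at $0$ and $1$ retained in $\|\cdot\|_{1,(0,1)}$. The \emph{nodes}
of $\FF$ are the dyadic points of $(0,1)$, and those of $\FF^\circ$ are the dyadic
points of $[0,1]$. The spaces $G_a$ and $G^b$ are defined for $\FF^\circ$ as before.

To define dual functions, let $e(t):=\int_t^1K_q$ on $(0,1)$. Integration by
parts and~\eqref{eq:kernel} show
\begin{equation}\label{eq:e}
 e\in\Pol_{2q},\quad e(0)=1,\quad e(1)=0,\quad e\perp\Pol_p,\quad
 |e(t)|+\mu^{-1}|e'(t)|\lesssim(1+\mu t)^{-2}.
\end{equation}
Put $e_{k,z}(x):=e(2^k(x-z)/\eps)$ for $z<1$ and
$e_{k,1}(x):=-e(2^k(1-x)/\eps)$. The only jump of $e_{k,z}$ is
$[e_{k,z}](z)=1$. For the node function at $(k,z)$ resp.\ an interval function of
level $k$, let
\begin{equation}\label{eq:dual}
 \tilde a:=\lambda_a^{1/2}(e_{k,z}-e_{k+1,z})\qquad\text{resp.}\qquad
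 \tilde a:=w_a-\sum_{\text{nodes }z}[w_a](z)\,e_{k+1,z}.
\end{equation}
Then $\tilde a\in X^1$, where $X^1:=H^1(0,1)$ for $\FF$ and $X^1:=H^1_0(0,1)$ for
$\FF^\circ$. Let $X^s:=[L^2,X^1]_s$.

\begin{lemma}\label{lem:frame}
For both systems, every function $u$ which is piecewise in $\Pol_p$ on a uniform
dyadic grid is the finite sum $u=\sum_a\dual u{\tilde a}\,a$. For
$s\in\{0,1/2\}$, it holds that
\begin{equation}\label{eq:frame}
 \sum_a\lambda_a^{2s}\dual va^2\lesssim\|v\|_{X^s}^2
 \qquad\text{and}\qquad
 \Big\|\sum_ac_a\tilde a\Big\|_{X^s}^2\lesssim\sum_a\lambda_a^{2s}c_a^2 .
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1: Expansion.} Let
$S_kv:=\sigma_kv-\sum_{\text{nodes }z}[\sigma_kv](z)e_{k,z}$.
By~\eqref{eq:dual}, the sum of $\dual va\tilde a$ over all $a$ of level $k$ equals
$S_{k+1}v-S_kv$. Let $u$ be piecewise in $\Pol_p$ on the grid $2^{-n}\Z$ with
$n\ge1$. By~\eqref{eq:sigma} and~\eqref{eq:e}, we have
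$\dual u{S_nv}=\dual uv$. Moreover, $w_a\perp\Pol_p$ except for the root, so that
$\dual u{\tilde a}=0$ on all levels $k\ge n$. Since $S_0=0$, the expansion follows.

We prove~\eqref{eq:frame} for $s=0$ and $s=1$ and then interpolate. The only
exception is the first estimate for $p=0$, where $s=1/2$ is treated in Step~4. The
contribution of the root is bounded directly by Lemma~\ref{lem:sigma},
\eqref{eq:inv}, and~\eqref{eq:e}, so we omit it below.

{\bf Step 2: First estimate.} The node functions are atoms of type (ii) or (iii)
of size $\OO(1)$. For $v\in X^1$, they satisfy
$\lambda_a\dual va=\dual{v'}{u_a}$, where
$u_a(x):=\lambda_a^{1/2}\int_{2^k|x-z|}^1K$ for $|x-z|<2^{-k}$. For $p\ge1$, the
reproducing property of $K$ gives $u_a\perp\Pol_{r-1}$, so $u_a$ is an atom of
type (ii) of size $\OO(1)$. Lemma~\ref{lem:atoms} settles the node functions.

For the interval functions, we must bound $\sum_I\|\Delta_Iv\|^2$ and
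$\sum_I\|\Delta_Iv\|_{1,I}^2$. Suppose that $T_I$ are uniformly bounded operators
from $L^2(I)$ into Hilbert spaces, and that the range of $T_I^*$ consists of atoms
of type (i). For finite sums, Lemma~\ref{lem:atoms} then gives
\[
 \sum_I\|T_Iu\|^2=\Big\langle u,\sum_IT_I^*T_Iu\Big\rangle
 \lesssim\|u\|\Big(\sum_I\|T_Iu\|^2\Big)^{1/2}.
\]
For $s=0$, take $T_I=\Delta_I$, which vanishes on $\Pol_r$. For $s=1$ and $p\ge1$,
define $T_I(v'):=\Delta_Iv$, measured in $\|\cdot\|_{1,I}$. This operator is
bounded by Lemma~\ref{lem:sigma} and the Poincar\'e inequality, and it vanishes
on $\Pol_{r-1}$. It also vanishes if $v'\perp\Pol_{p+1}$ on both halves of $I$,
because then $v$ minus a constant is orthogonal to $\Pol_p$ on both halves. Hence
the range of $T_I^*$ is as required.

{\bf Step 3: Second estimate.} For a node function, $\tilde a$ and
$\tilde a'/\lambda_a$ are atoms of type (ii) of size $\OO(1)$. The functions of an
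interval $I$ of level $k$ contribute
\[
 w-\sum_{\text{nodes }z}[w](z)e_{k+1,z},\quad\text{where }
 \|w\|^2=\sum_ac_a^2\text{ and }\|w\|_{1,I}^2=\sum_a\lambda_a^2c_a^2 .
\]
By~\eqref{eq:inv} and~\eqref{eq:e}, each term is an atom of size $\OO(\|w\|)$.
This settles $s=0$.

For the midpoint and the endpoints $z$ of $I$, let $K^z$ be the copy of $K$ on an
adjacent half of $I$ with $\dual{K^z}P=P(z)$ for $P\in\Pol_r$. Integration by
parts shows that $w'+\sum_z[w](z)K^z$ and $K^z+e_{k+1,z}'$ are orthogonal to
$\Pol_r$. The derivative of the contribution of $I$ is thus the sum of the
following atoms of size $\OO(\|w\|_{1,I})$:
\begin{itemize}
\item $w'+\sum_z[w](z)K^z$, of type (i);
\item $-[w](z)(K^z+e'_{k+1,z})$ if $z$ is a node, of type (ii);
\item $-[w](z)K^z$ if $z\in\{0,1\}$ is not a node, of type (iii).
\end{itemize}
This settles $s=1$.

{\bf Step 4: $p=0$ and $s=1/2$.} Here $\lambda_a\simeq2^k$ and
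$|a|\lesssim2^{k/2}$. For $\FF^\circ$, we extend $v$ by zero and use
formula~\eqref{eq:node} on all of $\R$. Then each $a$ has mean zero, so that
\[
 \lambda_a\dual va^2\lesssim4^k\int_{\supp a}\int_{\supp a}|v(x)-v(x')|^2\,dx\,dx'.
\]
The sum of $4^k$ over all $k$ with $2^{1-k}\ge|x-x'|$ is $\OO(|x-x'|^{-2})$. This
proves the first estimate.
\end{proof}

We record the consequences in two variables. For $v\in H^{1/2}(\R^2)$, put
$v_a:=\int v(x,\cdot)a(x)\,dx$ and $v^b:=\int v(\cdot,y)b(y)\,dy$. Recall that
$H^{1/2}=(H^{1/2}\otimes L^2)\cap(L^2\otimes H^{1/2})$ on $\R^2$ and on
$\square$. If a family satisfies $\sum_a\dual ua^2\lesssim\|u\|^2$, then the
choice $u=v(\cdot,y)-v(\cdot,y')$ gives
\begin{equation}\label{eq:T0}
 \sum_a|v_a|_{H^{1/2}(\R)}^2\lesssim\|v\|_{H^{1/2}(\R^2)}^2 .
\end{equation}
Together with~\eqref{eq:frame} for $s=1/2$, this yields
\begin{equation}\label{eq:T1}
 \sum_a\|v_a\|_{(\lambda_a)}^2+\sum_b\|v^b\|_{(\lambda_b)}^2
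 \lesssim\|v\|_{H^{1/2}(\R^2)}^2
\end{equation}
for $\FF$, and also for $\FF^\circ$ if $v$ vanishes outside $\square$.

\subsection{Stable splitting on one chart}
Fix a chart, one of the two systems, and the restriction $\phi$ of a function in
$\YY$ to the chart. By Lemma~\ref{lem:frame}, there is a finite expansion
\[
 \phi=\sum_{a,b}c_{ab}\,a\otimes b\quad\text{with}\quad
 c_{ab}:=\dual\phi{\tilde a\otimes\tilde b}.
\]
We call the pair $(a,b)$ \emph{wide} if $\omega_a\times\omega_b$ meets an element
$I\times J$ with $|I|>h_a$. We call it \emph{tall} if $\omega_a\times\omega_b$
meets an element with $|J|>h_b$. The next lemma is the only place where the
balance of the mesh is used.

\begin{lemma}\label{lem:key}
{\rm(i)} If an element $I\times J$ satisfies $I\cap\omega_a\neq\emptyset$ and
$|I|>h_a$, then $\sum_bc_{ab}\,b=0$ on $J$. The same holds with the coordinates
exchanged.

{\rm(ii)} If $(a,b)$ is both wide and tall, then $c_{ab}=0$.
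\end{lemma}

\begin{proof}
Let $T=I\times J$ be an element. We say that $I$ \emph{covers} an interval function
$a$ if $\omega_a\subseteq I$. It covers the node function at $(k,z)$ if
$z\in\overline I$ and $|I|\ge2^{-k}$. The assumptions of (i) imply that $I$ covers
$a$. Root functions are never covered, since $|I|\le1/2$.

Call a dyadic interval $H$ \emph{small} for $I$ if
$\overline H\cap\overline I\ne\emptyset$ and $|H|\le\eps|I|$. If $I$ covers $a$,
then~\eqref{eq:dual} writes $\tilde a$ as a sum of functions which are orthogonal
to $\Pol_p$ and live on dyadic intervals $H$ that are small for $I$ or contained
in $I$.

If $H$ is small for $I$ and $H'$ is small for $J$, then $H\times H'$ meets an
element whose closure meets $\overline T$. By~\eqref{B1}, the sides of this
element are at least as long as those of $H\times H'$. Hence it contains
$H\times H'$. By subdividing $J$ into small intervals, we conclude that
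\begin{equation}\label{eq:small}
 \phi(\cdot,y)|_H\in\Pol_p\quad
 \text{if $H$ is small for $I$, and $y$ lies in $J$ or in an interval small for $J$.}
\end{equation}
The same holds with the coordinates exchanged.

(i) By Lemma~\ref{lem:frame}, $\sum_bc_{ab}b(y)=\dual{\phi(\cdot,y)}{\tilde a}$.
For $y\in J$, the function $\phi(\cdot,y)$ is a polynomial on $I$ and on every
interval that is small for $I$. So this scalar product vanishes.

(ii) Choose non-dyadic points $y_1\in\omega_b$ and $x_1\in\omega_a$ such that
$\omega_a\times\{y_1\}$ meets an element $T_1$ wider than $h_a$, and
$\{x_1\}\times\omega_b$ meets an element taller than $h_b$. Let $T=I\times J$ be
the element that contains $(x_1,y_1)$.

We claim that $I$ covers $a$. This is clear if $T=T_1$. Otherwise, $a$ is a node
function at some $(k,z)$, the element $T_1$ ends at $x=z$, and $x_1$ lies in the
piece on the other side of $z$. The width of $T_1$ is at least $2h_a$.
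By~\eqref{B2}, its neighbour across $x=z$ at height $y_1$ has width at least
$h_a$. This neighbour therefore contains $(x_1,y_1)$ and equals $T$, which proves
the claim. Likewise, $J$ covers $b$.

Now split $\tilde a\otimes\tilde b$ into products that live on rectangles
$H\times H'$ as above. If $H$ or $H'$ is small, the product is orthogonal to
$\phi$ by~\eqref{eq:small}. Otherwise, $H\times H'\subseteq T$, and it is again
orthogonal to $\phi$.
\end{proof}

\begin{lemma}\label{lem:flat}
There are $g_a\in G_a$ and $f_b\in G^b$, with $g_a=0$ for root functions $a$, such
that
\[
 \phi=\sum_{a\in\FF}a\otimes g_a+\sum_{b\in\FF}f_b\otimes b
 \quad\text{and}\quad
 \sum_a\|g_a\|_{\lambda_a}^2+\sum_b\|f_b\|_{\lambda_b}^2\lesssim\|\phi\|_*^2 .
\]
The same holds for $\FF^\circ$ with the norms $\|\cdot\|_{\lambda,\circ}$ and
$\|\cdot\|_\circ$.
\end{lemma}

\begin{proof}
We define
\[
 g_a:=\sum_{b:\ (a,b)\text{ wide}}c_{ab}\,b
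 \qquad\text{and}\qquad
 f_b:=\sum_{a:\ (a,b)\text{ not wide}}c_{ab}\,a .
\]
These functions decompose $\phi$. If $a$ is a root function, no pair $(a,b)$ is
wide.

To verify~\eqref{eq:G} for $g_a$, let $I\times J$ be an element with
$I\cap\omega_a\ne\emptyset$. By Lemma~\ref{lem:key}(ii), no nonzero term of $g_a$
is tall. Hence each term is a polynomial on $J$. If $|I|>h_a$, then $(a,b)$ is
wide for every $b$ with $\omega_b\cap J\ne\emptyset$. On $J$, we therefore have
$g_a=\sum_bc_{ab}b=0$ by Lemma~\ref{lem:key}(i).

For $f_b$, let $I\times J$ be an element with $J\cap\omega_b\ne\emptyset$. No term
of $f_b$ is wide, so each is a polynomial on $I$. If $|J|>h_b$, then $(a,b)$ is
tall for every $a$ with $\omega_a\cap I\ne\emptyset$. Among these pairs, the wide
ones have $c_{ab}=0$. On $I$, we therefore have $f_b=\sum_ac_{ab}a=0$.

It remains to prove stability. The first estimate in~\eqref{eq:frame} and duality
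show that
$\|\sum_bc_bb\|_\lambda^2\lesssim\sum_bc_b^2/(\lambda+\lambda_b)$. Hence
\[
 \sum_a\|g_a\|_{\lambda_a}^2+\sum_b\|f_b\|_{\lambda_b}^2
 \lesssim\Sigma:=\sum_{a,b}\frac{c_{ab}^2}{\lambda_a+\lambda_b}=\dual\phi v,
 \quad\text{where }
 v:=\sum_{a,b}\frac{c_{ab}}{\lambda_a+\lambda_b}\,\tilde a\otimes\tilde b .
\]
We apply the second estimate in~\eqref{eq:frame} with $s=1/2$ in one variable and
$s=0$ in the other. It shows that $v$ has an extension with
$\|v\|_{H^{1/2}(\R^2)}^2\lesssim\Sigma$. Thus $\Sigma\lesssim\|\phi\|_*^2$. For
$\FF^\circ$, the extension by zero has this property, and the proof is the same.
\end{proof}

\subsection{Stable splitting on the surface}
We first need a discrete cut-off on a line. If $\chi:\R\to[0,1]$ has Lipschitz
constant $\OO(\lambda)$, then
\begin{equation}\label{eq:mult}
 \|\chi v\|_{(\lambda)}^2\lesssim|v|_{H^{1/2}(\R)}^2+\lambda\|v\|_{L^2(\supp\chi)}^2 .
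\end{equation}
Indeed, by symmetry it suffices to consider $t\in\supp\chi$ in the Slobodeckij
integral. There we use
$|(\chi v)(t)-(\chi v)(t')|\lesssim|v(t)|\min\{1,\lambda|t-t'|\}+|v(t)-v(t')|$.

\begin{lemma}\label{lem:cut}
Let $G=\bigoplus_{J\in\JJ}\Pol_p(J)$ for finitely many disjoint dyadic intervals
$J\subset(0,1)$ of length at most $1/2$. Let $\lambda\ge1$,
$z\in\{0,1/2,1\}$, and $\chi(t):=(1-2\lambda|t-z|)_+$. For each $g\in G$, there is
$g^z\in G$ such that, for all $v$,
\[
 |\dual{g^z-\chi g}v|\lesssim\|g\|_{\lambda,\circ}
 \Big(\sum_{J\in\JJ}|v|_{H^{1/2}(J)}^2+\lambda\|v\|_{L^2(\supp\chi)}^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\sigma_J$ be the operator $\sigma$ on $J$. Define
$\mathring\sigma_Ju\in H_0^1(J)\cap\Pol_{2q}$ by removing the two endpoint values
of $\sigma_Ju$ with copies of $e$ scaled to $J$. Then
$u-\mathring\sigma_Ju\perp\Pol_p$. Lemma~\ref{lem:sigma}, \eqref{eq:inv},
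and~\eqref{eq:e} give, with norms on $J$,
\begin{equation}\label{eq:ring}
 \|\mathring\sigma_Ju\|\lesssim\|u\|,\qquad
 \|(\mathring\sigma_Ju)'\|\lesssim\|u'\|+(\mu/|J|)^{1/2}\max_{\partial J}|u| .
\end{equation}
Functions $\zeta_J\in H^{1/2}(\R)$ which vanish outside $J$ satisfy
$\|\sum_J\zeta_J\|_{(\lambda)}^2\le2\sum_J\|\zeta_J\|_{(\lambda)}^2$. Therefore
\begin{equation}\label{eq:disj}
 \Big|\sum_J\dual g{\zeta_J}\Big|\lesssim\|g\|_{\lambda,\circ}
 \Big(\sum_J\|\zeta_J\|_{(\lambda)}^2\Big)^{1/2}.
\end{equation}

On the intervals with $|J|>\mu/\lambda$, we put $g^z:=0$. By~\eqref{eq:inv}, the
function $\zeta_J:=\mathring\sigma_Jg$ satisfies
$\|\zeta_J\|_{(\lambda)}^2\lesssim\lambda\|g\|_{L^2(J)}^2$, while
$\dual g{\zeta_J}=\|g\|_{L^2(J)}^2$. By~\eqref{eq:disj}, the $L^2$-norm of $g$ on
the union of these intervals is $\OO(\lambda^{1/2}\|g\|_{\lambda,\circ})$. This
bounds their contribution.

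On the other intervals, we put $g^z:=\sigma_J^*(\chi g)\in\Pol_p$. Then
\[
 \int_J(g^z-\chi g)\,v=\dual g{\zeta_J},\quad\text{where }
 \zeta_J:=\mathring\sigma_Ju\text{ and }u:=\chi\,(\sigma_Jv-v).
\]
The linear map $v\mapsto\zeta_J$ vanishes on constants and is bounded in $L^2(J)$.
Let $v\in H^1(J)$. At the endpoints of $J$, Lemma~\ref{lem:sigma} gives
\[
 |\sigma_Jv-v|\lesssim(|J|/\mu)^{1/2}\|v'\|\le\lambda^{-1/2}\|v'\|.
\]
Since $z\notin J$, the set $J\cap\supp\chi$ lies within $1/\lambda$ of an endpoint
of $J$. Hence $|\sigma_Jv-v|\lesssim\lambda^{-1/2}\|v'\|$ on this set, and
$\|u'\|+\lambda\|u\|\lesssim\|v'\|$. By~\eqref{eq:ring}, also
$\|\zeta_J'\|+\lambda\|\zeta_J\|\lesssim\|v'\|$. Interpolation between $L^2(J)/\R$
and $H^1(J)/\R$ gives $\|\zeta_J\|_{(\lambda)}\lesssim|v|_{H^{1/2}(J)}$. By
scaling, the constant is independent of $J$. Now~\eqref{eq:disj} concludes the proof.
\end{proof}

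Next, we introduce an angular partition of unity. For the edge $E=\{x=0\}$ of a
patch, let
\[
 \vartheta_E(x,y):=\frac{(1-x)\,y(1-y)}{x(1-x)+y(1-y)},
\]
and define $\vartheta_E$ for the other edges by symmetry. The four functions sum
to one. The denominator is comparable to the distance $\rho$ from the vertices.
Hence $|\nabla\vartheta_E|\lesssim1/\rho$ and
$0\le1-\vartheta_E\lesssim\operatorname{dist}(\cdot,E)/\rho$.

In the coordinates of $D_E$, we use this definition on both patches, extend
$\vartheta_E$ by zero, and let $\rho$ be the distance from the six vertices. Then
$\vartheta_E$ is continuous away from the vertices, and
$|\vartheta_E(X)-\vartheta_E(X')|\lesssim\min\{1,|X-X'|/\rho(X)\}$. We recall the
fractional Hardy inequality in the plane and insert the last bound into the
Slobodeckij integral. This gives
\begin{equation}\label{eq:hardy}
 \int_{\R^2}\frac{v^2}\rho\lesssim\|v\|_{H^{1/2}(\R^2)}^2
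 \qquad\text{and}\qquad
 \|\vartheta_Ev\|_{H^{1/2}(\R^2)}\lesssim\|v\|_{H^{1/2}(\R^2)} .
\end{equation}

\begin{lemma}\label{lem:edge}
Let $D_E$ be a chart, $\phi\in\YY$, and $M:=\|\phi|_{D_E}\|_\circ$. There is
$\phi_E\in\YY$, supported in $D_E$, such that, in the coordinates of $D_E$,
\[
 \|\phi_E\|_*\lesssim M\quad\text{and}\quad
 \|1_F(\phi-\phi_E)\|_\circ\lesssim M\quad\text{for both patches }F\subset D_E .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:flat} with $\FF^\circ$. Let $\NN\subset\FF\cap\FF^\circ$ be
the set of node functions with $z=1/2$. We apply Lemma~\ref{lem:cut} to $g_a$ with
$\lambda=\lambda_a$ and to $f_b$ with $\lambda=\lambda_b$, and define
\[
 \phi_E:=\sum_{a\in\NN}a\otimes(g_a-g_a^0-g_a^1)
 +\sum_{b\in\FF^\circ}f_b^{1/2}\otimes b\ \in\YY .
\]
The associated cut-off functions are denoted by $\chi_a^0$, $\chi_a^1$, and
$\chi_b$.

{\bf Step 1: First estimate.} Let $\|v\|_{H^{1/2}(\R^2)}=1$. The functions
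$1_{(0,1)}(1-\chi_a^0-\chi_a^1)$ and $\chi_b$ vanish outside $[0,1]$ and have
Lipschitz constants $2\lambda_a$ resp.\ $2\lambda_b$ on $\R$. By~\eqref{eq:mult}
and Lemma~\ref{lem:cut},
\begin{align*}
 |\dual{g_a-g_a^0-g_a^1}{v_a}|&\lesssim\|g_a\|_{\lambda_a,\circ}\|v_a\|_{(\lambda_a)},\\
 |\dual{f_b^{1/2}}{v^b}|&\lesssim\|f_b\|_{\lambda_b,\circ}
 \big(|v^b|_{H^{1/2}(\R)}^2+\lambda_b\|v^b\|_{L^2(\supp\chi_b)}^2\big)^{1/2}.
\end{align*}
In view of~\eqref{eq:T1} for $\FF$ and~\eqref{eq:T0} for $\FF^\circ$, it remains to
show that $\sum_b\lambda_b\|v^b\|_{L^2(\supp\chi_b)}^2\lesssim1$. Split
$v=\vartheta_Ev+w$. For $\vartheta_Ev$, the bound follows from~\eqref{eq:T1} for
$\FF^\circ$ and~\eqref{eq:hardy}. On $\supp\chi_b$, we have
$\lambda_b\le|x-1/2|^{-1}$. Hence~\eqref{eq:frame} with $s=0$
and~\eqref{eq:hardy} give
\[
 \sum_b\lambda_b\|w^b\|_{L^2(\supp\chi_b)}^2
 \lesssim\int_\square\frac{(1-\vartheta_E)^2v^2}{|x-1/2|}
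 \lesssim\int_\square\frac{v^2}\rho\lesssim1 .
\]

{\bf Step 2: Second estimate.} Suppose in addition that $v$ vanishes outside
$\square$. Let $U$ be the half-line $\{x<1/2\}$ or $\{x>1/2\}$. We test
\[
 \phi-\phi_E=\sum_{a\notin\NN}a\otimes g_a+\sum_{a\in\NN}a\otimes(g_a^0+g_a^1)
 +\sum_b(f_b-f_b^{1/2})\otimes b
\]
with $1_U(x)v$. The first sum contains no root function, so that
$1_Ua\in\{a,0\}$ for each of its terms. Its contribution is $\OO(M)$
by~\eqref{eq:T1}.

For the second sum, put $u_a:=v_{1_Ua}$, which vanishes outside $[0,1]$.
By~\eqref{eq:mult} and Lemma~\ref{lem:cut},
\[
 |\dual{g_a^0+g_a^1}{u_a}|\lesssim\|g_a\|_{\lambda_a,\circ}
 \Big(|u_a|_{H^{1/2}(\R)}^2+\int_0^1\frac{u_a(y)^2}{y(1-y)}\,dy\Big)^{1/2}
 \lesssim\|g_a\|_{\lambda_a,\circ}\,|u_a|_{H^{1/2}(\R)} .
\]
The functions $1_Ua$ with $a\in\NN$ are atoms of type (iii) of size $\OO(1)$.
Hence~\eqref{eq:T0} applies, and the contribution is $\OO(M)$.

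For the third sum, note that $1_U(1-\chi_b)$ has Lipschitz constant $2\lambda_b$,
and that no interval of the line $G^b$ contains $1/2$. Thus~\eqref{eq:mult} and
Lemma~\ref{lem:cut} give
$|\dual{f_b-f_b^{1/2}}{1_Uv^b}|\lesssim\|f_b\|_{\lambda_b,\circ}\|v^b\|_{(\lambda_b)}$.
We conclude by~\eqref{eq:T1}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}, upper bound for the norm]
On each chart,~\eqref{eq:T1} and the Cauchy--Schwarz inequality give
\[
 \Big\|\sum_aa\otimes g_a+\sum_bf_b\otimes b\Big\|_*^2
 \lesssim\sum_a\|g_a\|_{\lambda_a}^2+\sum_b\|f_b\|_{\lambda_b}^2 .
\]
It remains to use~\eqref{eq:chart} and to sum over the finitely many charts.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}, lower bound for the norm]
Let $\phi\in\YY$ with $\|\phi\|_{H^{-1/2}(\partial\Omega)}=1$. For each edge $E$ of
$\partial\Omega$, take $\phi_E$ from Lemma~\ref{lem:edge} if
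$D_E\subseteq\Gamma$, and put $\phi_E:=0$ otherwise. In both cases,
\begin{equation}\label{eq:edges}
 \|\phi_E\|_{H^{-1/2}(\partial\Omega)}\lesssim\|\phi_E\|_*\lesssim1
 \quad\text{and}\quad\|1_F(\phi-\phi_E)\|_\circ\lesssim1
 \quad\text{for }F\subset D_E .
\end{equation}
In the second case, this holds because $\phi$ vanishes on one of the two patches.

Define $\phi_F:=1_F(\phi-\sum_E\phi_E)\in\YY$. We claim that
$\|\phi_F\|_*\lesssim1$ in the coordinates of $F$. Let
$\|v\|_{H^{1/2}(\R^2)}=1$. For each edge $E$ of $F$, reflect $v|_F$ evenly across
$E$ and multiply by $\vartheta_E$. By~\eqref{eq:hardy}, this gives a function
$v_E$ which vanishes outside $D_E$ and has $H^{1/2}$-norm $\OO(1)$, both on $\R^2$
and on $\partial\Omega$. Moreover, $v=\sum_Ev_E$ on $F$. For two different edges
$E$ and $E'$ of $F$, we have $D_E\cap D_{E'}=F$ up to a null set. Therefore
\[
 \dual{\phi_F}{v_E}=\dual{1_F(\phi-\phi_E)}{v_E}
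 -\sum_{E'\subset F,\ E'\ne E}\ \int_{\partial\Omega}\phi_{E'}v_E .
\]
By~\eqref{eq:edges}, this is $\OO(1)$, which proves the claim.

Thus $\phi=\sum_F\phi_F+\sum_E\phi_E$. Each nonzero term belongs to $\YY$, is
supported in a chart, and has $\|\cdot\|_*$-norm $\OO(1)$ there. We apply
Lemma~\ref{lem:flat} with $\FF$ to each term.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Two auxiliary results control the cost. The first concerns a single line.

\begin{lemma}\label{lem:solve}
Let $J_1,\dots,J_n\subset(0,1)$ be disjoint intervals and $\lambda\ge1$. Let $\bB$
be the matrix of $\beta_\lambda$ on $\bigoplus_i\Pol_p(J_i)$. Then $\bB^{-1}$ can
be stored and applied at a cost whose mean over $\tau\in(-1,0)$ is at most
$Cq^2n$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $x_1<\dots<x_n$ be the midpoints of the intervals and
$\delta_i:=x_{i+1}-x_i$. Consider the half-open intervals $R$ obtained from
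$[\tau,\tau+2)$ by repeated bisection. The distinct nonempty index sets
$c=\{i:x_i\in R\}$ form a binary tree with $n$ leaves and $n-1$ inner nodes. Let
$\bB_c$ be the principal submatrix for $c$. Let $m_c$ be the rank of the submatrix
with columns in $c$ and rows outside $c$. Let the $m_c$ rows of $\Lambda_c$ be a
basis of its row space.

{\bf Step 1: Recursive inversion.} For an inner node $c$, a hat denotes the
block-diagonal matrix formed from its two children. By the definition of the row
spaces, there are matrices $T_c$ and $Q_c$ with
\[
 \Lambda_c=T_c\widehat\Lambda_c\quad\text{and}\quad
 \bB_c=\widehat\bB_c+\widehat\Lambda_c^TQ_c\widehat\Lambda_c .
\]
Put $U_c:=\Lambda_c\bB_c^{-1}$, $S_c:=\widehat U_c\widehat\Lambda_c^T$, and
$M_c:=Q_c(1+S_cQ_c)^{-1}$. The inverse exists, because
$\det(1+S_cQ_c)=\det\bB_c/\det\widehat\bB_c>0$. The Woodbury formula gives
\[
 \bB_c^{-1}=\widehat\bB_c^{-1}-\widehat U_c^TM_c\widehat U_c
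 \quad\text{and}\quad U_c=T_c(1-S_cM_c)\widehat U_c .
\]
Hence $\bB^{-1}$ is the block-diagonal matrix of the inverses at the leaves minus
$\sum_c\widehat U_c^TM_c\widehat U_c$. For a vector $\mathbf x$, one sweep from
the leaves to the root computes all $U_c\,\mathbf x|_c$. The transposed sweep
accumulates the sum. We store $\bB_c^{-1}$ and $U_c$ at the leaves, and $M_c$ and
$T_c(1-S_cM_c)$ at the inner nodes. Storage and work are $\OO(q^2n+\sum_cm_c^2)$.

{\bf Step 2: Ranks.} Leaves have $m_c\le q$, and the root has $m_c=0$. Let
$c=\{i_1,\dots,i_2\}$ be another node, and let $R$ be the smallest interval that
defines it. Removing the intervals with indices $i_1-1$, $i_1$, $i_2$, and
$i_2+1$ changes the rank by at most $4q$. The remaining intervals lie inside $R$
if they belong to $c$, and outside $R$ otherwise.

The hats $\varphi_{j,z}$ with $2^{-j}\ge|R|$ are affine on $R$ and together
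contribute rank at most $2$. A finer hat contributes only if it meets remaining
intervals both inside and outside $R$. It is then centred at an endpoint of $R$,
and its support contains $[x_i,x_{i+1}]$ for $i=i_1-1$ resp.\ $i=i_2$. Therefore
\[
 m_c\le4q+2+\sum_{i\in\{i_1-1,\,i_2\}\setminus\{0,n\}}\log_2^+(2|R|/\delta_i).
\]
For each such $i$, the interval $[x_i,x_{i+1}]$ contains an endpoint of $R$. For
$k\ge0$, the mean number of points of $\tau+2^{-k}\Z$ in $[x_i,x_{i+1}]$ is
$2^k\delta_i$. Each of them is an endpoint of at most two intervals $R$ of length
$2^{-k}$. Thus the mean of $\sum_cm_c^2$ is at most a constant times
\[
 q^2n+\sum_{i=1}^{n-1}\sum_{k\ge0}2^k\delta_i
 \Big(\log_2^+\frac2{2^k\delta_i}\Big)^2\lesssim q^2n . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
All lines together have at most $Cq\,\#\TT$ intervals. The map
$\mathbf x\mapsto(\bI_\ell^T\mathbf x)_\ell$ and its transpose can be stored and
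applied at cost $Cq^3\#\TT$. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Each patch lies in at most five charts. It thus suffices to treat the lines $G_a$
of one chart with $N$ elements. A \emph{block} with base $I$ is a dyadic rectangle
$I\times J$ which is a union of elements, one of which has the full height $J$.
Blocks with the same base are disjoint. Every dyadic rectangle $I\times J$ which
is a union of elements is a union of blocks with base $I$.

If a block is not an element, it contains no element of full width, since this
would cross the element of full height. Its left and right halves are then unions
of blocks, which we call its children. In this way, the blocks form a forest whose
leaves are the elements and whose inner nodes have at least two children. So
there are at most $2N$ blocks.

If $J\in\JJ_a$ and $I$ is a piece of $a$, then $I\times J$ is a union of blocks
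with base $I$. Each $I$ is a piece of at most $2q+2$ functions $a$. Hence
$\sum_a\#\JJ_a\le(2q+2)\,2N$.

The vector $\mathbf x$ represents a functional on $\YY$. Its $q\times q$ moments
on all blocks are computed from the leaves upwards, with two products of
$q\times q$ matrices per child. Then $\bI_\ell^T\mathbf x$ is obtained from the
blocks over the pieces of $a$, at cost $\OO(q^2)$ per block. The total is
$\OO(q^3N)$. The transposed algorithm has the same cost.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Pi_j$ be the $L^2(\R)$-projection onto the continuous linear splines on
$2^{-j}\Z$. The multilevel characterization of $H^{1/2}(\R)$ (see~\cite{Osw94}),
duality, and the $L^2$-stability of the hat functions give, for $\tau=0$,
\[
 \|g\|_{H^{-1/2}(\R)}^2\simeq\sum_{j\ge0}2^{-j}\|\Pi_jg\|^2
 \simeq\sum_{j\ge0}\sum_z\dual g{\varphi_{j,z}}^2 .
\]
By translation and dilation, $\beta_\lambda(g)\simeq\|g\|_\lambda^2$ uniformly in
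$\lambda\ge1$ and $\tau$. In particular, each $\bB_\ell$ is positive definite. By
Proposition~\ref{prop:split}, the spaces $\iota_\ell G_\ell$ span $\YY$, so
that~\eqref{eq:P} is positive definite. For $\phi\in\YY$ with coefficient vector
$\Phi$, the additive Schwarz identity~\cite{Osw94} reads
\[
 \dual{\bP_\slp\Phi}\Phi_2=\min\Big\{\sum_\ell\beta_{\lambda_\ell}(g_\ell):
 \phi=\sum_\ell\iota_\ell g_\ell\Big\}.
\]
By Proposition~\ref{prop:split}, this is equivalent to
$\|\phi\|_{H^{-1/2}(\partial\Omega)}^2\simeq\dual{\bA_\slp\Phi}\Phi_2$, which
proves (i). By Lemmas~\ref{lem:solve} and~\ref{lem:count}, the mean cost over
$\tau$ is $\OO(q^3\#\TT)=\OO(q\dim\YY)$. Markov's inequality proves (ii).
\end{proof}

\section{Extension to FEM-BEM coupling and further remarks}\label{sec:ext}

\subsection{Symmetric and non-symmetric coupling}
Let $\Omega$ be a Lipschitz polyhedron with connected boundary
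$\Gamma=\partial\Omega$. Consider the transmission problem for
$-\operatorname{div}(A\nabla u)$ in $\Omega$ and the Laplacian outside, where $A$
is bounded and symmetric with $A\ge c_A>0$. Let $\mathcal K$ be the double-layer
operator, and let $\xi\in\YY$ have pull-back $1$ on every patch. The stabilized
Johnson-N\'ed\'elec operator on $\mathcal H:=H^1(\Omega)\times H^{-1/2}(\Gamma)$ is
\begin{align*}
 \dual{\jn(u,\phi)}{(v,\psi)}:={}&\dual{A\nabla u}{\nabla v}-\dual\phi v
 +\dual\psi{(\tfrac12-\mathcal K)u+\slp\phi}\\
 &+\dual\xi{(\tfrac12-\mathcal K)u+\slp\phi}\,\dual\xi{(\tfrac12-\mathcal K)v+\slp\psi}.
\end{align*}
By~\cite{AFF}, the stabilization does not change the Galerkin solutions, and
$\jn$ is bounded and elliptic if $c_A>1/4$. The same holds for the
Bielak-MacCamy coupling if $c_A>1/4$, and for the symmetric coupling if $c_A>0$.

Let $\mathcal X\subset H^1(\Omega)$ be finite dimensional. Let $\bP_{\mathcal X}$
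be symmetric and positive definite with
\begin{equation}\label{eq:fem}
 d_{\mathcal X}\dual{\bP_{\mathcal X}\mathbf x}{\mathbf x}_2\le\|u\|_{H^1(\Omega)}^2
 \le D_{\mathcal X}\dual{\bP_{\mathcal X}\mathbf x}{\mathbf x}_2
\end{equation}
for all $u\in\mathcal X$ with coefficient vector $\mathbf x$. For linear elements
on tetrahedral bisection meshes, local multilevel preconditioners achieve this
with mesh-independent constants~\cite{CNX}. The volume mesh need not be related to
$\TT$.

\begin{theorem}\label{thm:coupling}
For any of the three couplings, under the stated condition on $c_A$, let
$\bA_\jn$ be the stabilized Galerkin matrix on $\mathcal X\times\YY$, and let
$\bP:=\operatorname{diag}(\bP_{\mathcal X},\bP_\slp)$. Then the condition number
of $\bP^{-1}\bA_\jn$ in the $\bP$-norm is at most $C$. The residuals of
preconditioned GMRES in the $\bP$-scalar product satisfy
\[
 \|\mathbf R^j\|_\bP\le(1-C^{-2})^{j/2}\,\|\mathbf R^0\|_\bP .
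\]
The constant $C$ depends only on the patches, $\kappa$, the bounds for $A$, and
the constants in~\eqref{eq:fem}.
\end{theorem}

\begin{proof}
We argue as in~\cite[Section~4]{FFPS}. By Theorem~\ref{thm:main}
and~\eqref{eq:fem}, the $\bP$-norm is uniformly equivalent to the
$\mathcal H$-norm on $\mathcal X\times\YY$. Note that
$\dual{\bP^{-1}\bA_\jn\mathbf U}{\mathbf W}_\bP=\dual{\bA_\jn\mathbf U}{\mathbf W}_2$.
Ellipticity and boundedness of $\jn$ therefore give
\[
 \dual{\bP^{-1}\bA_\jn\mathbf U}{\mathbf U}_\bP\ge c_1\|\mathbf U\|_\bP^2
 \quad\text{and}\quad
 \|\bP^{-1}\bA_\jn\mathbf U\|_\bP\le c_2\|\mathbf U\|_\bP .
\]
Both claims follow with $C=c_2/c_1$, the second from the residual bound
of~\cite{EES}.
\end{proof}

\subsection{Further remarks}
Let $\phi_\YY\in\YY$ be the Galerkin solution of $\slp\phi=f$, and let $\mathbf r$
be the residual vector of any $\psi\in\YY$. Then~\eqref{eq:spec} gives
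\[
 \|\phi_\YY-\psi\|_{H^{-1/2}(\partial\Omega)}^2\simeq
 \dual{\bP_\slp^{-1}\mathbf r}{\mathbf r}_2 .
\]
This controls the algebraic error of an iterative solver. If $\psi$ is the
Galerkin solution on a coarser mesh, it also yields a quantity equivalent to the
$h$-$h/2$ estimator of~\cite{FP} without a solve on the fine mesh. Both statements
are uniform in the aspect ratios and in $p$.

Theorem~\ref{thm:main}(ii) does not count the one-time computation of the stored
matrices, which involves only univariate quantities and no evaluation of $\slp$.
Our proof uses quadrilateral elements, a uniform degree, and the factor $2$
in~\eqref{B2}. It does not cover unstructured anisotropic triangulations.
Finally, Theorem~\ref{thm:coupling} allows anisotropy of the boundary mesh. For
anisotropic \emph{volume} meshes,~\eqref{eq:fem} remains an assumption.

\begin{thebibliography}{FHMP26}

\bibitem[AFF$^+$13]{AFF} M.~Aurada, M.~Feischl, T.~F\"uhrer, M.~Karkulik,
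J.M.~Melenk, D.~Praetorius. Classical FEM-BEM coupling methods: nonlinearities,
well-posedness, and adaptivity. \emph{Comput. Mech.} 51, 2013.

\bibitem[Alp93]{Alp} B.K.~Alpert. A class of bases in $L^2$ for the sparse
representation of integral operators. \emph{SIAM J. Math. Anal.} 24, 1993.

\bibitem[Aro98]{Aro} S.~Arora. Polynomial time approximation schemes for Euclidean
traveling salesman and other geometric problems. \emph{J. ACM} 45, 1998.

\bibitem[CGP06]{CGP} S.~Chandrasekaran, M.~Gu, T.~Pals. A fast ULV decomposition
solver for hierarchically semiseparable representations. \emph{SIAM J. Matrix
Anal. Appl.} 28, 2006.

\bibitem[CNX12]{CNX} L.~Chen, R.H.~Nochetto, J.~Xu. Optimal multilevel methods for
graded bisection grids. \emph{Numer. Math.} 120, 2012.

\bibitem[DS99]{DS} W.~Dahmen, R.~Schneider. Wavelets on manifolds I: Construction
and domain decomposition. \emph{SIAM J. Math. Anal.} 31, 1999.

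\bibitem[EES83]{EES} S.C.~Eisenstat, H.C.~Elman, M.H.~Schultz. Variational
iterative methods for nonsymmetric systems of linear equations. \emph{SIAM J.
Numer. Anal.} 20, 1983.

\bibitem[FFPS17]{FFPS} M.~Feischl, T.~F\"uhrer, D.~Praetorius, E.P.~Stephan.
Optimal preconditioning for the symmetric and non-symmetric coupling of adaptive
finite elements and boundary elements. \emph{Numer. Methods Partial Differential
Equations} 33, 2017; arXiv:1311.5782.

\bibitem[FHMP26]{FHMP} M.~Faustmann, P.~Hilbert, A.~Mira\c ci, D.~Praetorius.
Robust multigrid on adaptive meshes for the integral fractional Laplacian.
arXiv:2611.06577, 2026.

\bibitem[FHPS19]{FHPS} T.~F\"uhrer, A.~Haberl, D.~Praetorius, S.~Schimanko.
Adaptive BEM with inexact PCG solver yields almost optimal computational costs.
\emph{Numer. Math.} 141, 2019.

\bibitem[FMPR15]{FMPR} T.~F\"uhrer, J.M.~Melenk, D.~Praetorius, A.~Rieder. Optimal
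additive Schwarz methods for the $hp$-BEM: the hypersingular integral operator in
3D on locally refined meshes. \emph{Comput. Math. Appl.} 70, 2015.

\bibitem[FP08]{FP} S.~Ferraz-Leite, D.~Praetorius. Simple a posteriori error
estimators for the $h$-version of the boundary element method. \emph{Computing}
83, 2008.

\bibitem[GM06]{GM} I.G.~Graham, W.~McLean. Anisotropic mesh refinement: the
conditioning of Galerkin boundary element matrices and simple preconditioners.
\emph{SIAM J. Numer. Anal.} 44, 2006.

\bibitem[GO95]{GO} M.~Griebel, P.~Oswald. Tensor product type subspace splittings
and multilevel iterative methods for anisotropic problems. \emph{Adv. Comput.
Math.} 4, 1995.

\bibitem[HMS99]{HMS} N.~Heuer, M.~Maischak, E.P.~Stephan. Exponential convergence
of the $hp$-version for the boundary element method on open surfaces.
\emph{Numer. Math.} 83, 1999.

\bibitem[IPX10]{IPX} K.~Ivanov, P.~Petrushev, Y.~Xu. Sub-exponentially localized
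kernels and frames induced by orthogonal expansions. \emph{Math. Z.} 264, 2010;
arXiv:0809.3421.

\bibitem[McL00]{McL} W.~McLean. \emph{Strongly elliptic systems and boundary
integral equations}. Cambridge University Press, 2000.

\bibitem[MR05]{MR} P.G.~Martinsson, V.~Rokhlin. A fast direct solver for boundary
integral equations in two dimensions. \emph{J. Comput. Phys.} 205, 2005.

\bibitem[Osw94]{Osw94} P.~Oswald. \emph{Multilevel finite element approximation}.
Teubner, 1994.

\bibitem[Osw98]{Osw98} P.~Oswald. Multilevel norms for $H^{-1/2}$.
\emph{Computing} 61, 1998.

\bibitem[ST21]{ST} E.P.~Stephan, T.~Tran. \emph{Schwarz methods and multilevel
preconditioners for boundary element methods}. Springer, 2021.

\bibitem[SvV20]{SvV1} R.~Stevenson, R.~van Veneti\"e. Uniform preconditioners for
problems of negative order. \emph{Math. Comp.} 89, 2020.

\bibitem[SvV21]{SvV2} R.~Stevenson, R.~van Veneti\"e. Uniform preconditioners of
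linear complexity for problems of negative order. \emph{Comput. Methods Appl.
Math.} 21, 2021.

\bibitem[vPS90]{vPS} T.~von Petersdorff, E.P.~Stephan. Regularity of mixed
boundary value problems in $\R^3$ and boundary element methods on graded meshes.
\emph{Math. Methods Appl. Sci.} 12, 1990.

\end{thebibliography}
\end{document}
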